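\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Et}{\widetilde{\mathcal E}}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Ergodic averages along integer Cantor sets near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Math. classification: 37A30, 28D05, 11A63, 42B25.

\section{Introduction.}

We ask how integrable a function must be for its ergodic averages along an integer Cantor set to converge almost everywhere. Fix a base $q$ and a set of digits $D\subsetneq\{0,\dots,q-1\}$ with $0\in D$ and $r=\# D\geq 2$. The {\it integer Cantor set} $\C$ consists of the non-negative integers whose digits in base $q$ all lie in $D$. We treat its indicator function as a weight and consider
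$$
A_Nf=\frac1{W(N)}\sum_{k=0}^{N-1}\theta(k)\,f\circ T^k ,\qquad W(N)=\sum_{k=0}^{N-1}\theta(k).
$$
Here $(X,\mathcal B,\mu,T)$ is a {\it dynamical system}, that is, a probability space with a measure-preserving map.

We call $\theta:\NN\to[0,\infty)$ a {\it digital weight} if it has the following properties.
\begin{itemize}
\item It is $q$-multiplicative: $\theta(0)=1$ and $\theta(aq^n+b)=\theta(aq^n)\theta(b)$ for $b<q^n$.
\item The vectors $(\theta(dq^n);0\leq d<q)$, $n\in\NN$, take finitely many values.
\item The sets $\{1\leq d<q;\ \theta(dq^n)>0\}$ are non-empty and all have the same greatest common divisor $\gamma$.
\end{itemize}
Examples are $\one_\C$, and $z^{s(k)}$ where $z>0$ and $s(k)$ is the sum of the digits of $k$.

For $\theta=\one_\C$, mean convergence in $L^2$ is proved by Burgin, Fragkos, Lacey, Mena and Reguera \cite{BFL}. Pointwise convergence was asked about there and, for IP sets, by Kra and Shalom \cite{KS}. Brokering Pinilla, Iosevich and Krause \cite{BIK} proved it for $f\in L^p$, $2\leq p<\infty$, extending a maximal estimate of Bourgain for two digits. The first of their two open problems asks for convergence with less integrability. Zero density alone does not decide what happens in $L^1$: some sparse random sequences are good there \cite{L1}, while the squares and the primes are not \cite{BM,L2}.

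We write $f\in L(\log L)^\alpha$ when $\int|f|\log^\alpha(e+|f|)\,d\mu<\infty$. Our two main results show that the critical exponent is $\alpha=1$.

\begin{theo}\label{conv}
Let $\theta$ be a digital weight, for instance the indicator function of an integer Cantor set. For every dynamical system and every $f\in L\log L$, the averages $A_Nf$ converge almost everywhere and in $L^1$. Moreover $A^*f=\sup_N|A_Nf|$ satisfies, for all $\lambda>0$,
$$
\int_{\{A^*f>\lambda\}}A^*f\,d\mu\leq C\int|f|\log\Big(e+\frac{|f|}\lambda\Big)d\mu ,
$$
where $C$ depends only on $\theta$.
\end{theo}

For the opposite direction we need a condition on the digits:
$$
\hbox{$\ZZ/q\ZZ$ is a disjoint union of translates of $D/\gcd(D)$.}\leqno{(\T)}
$$
It holds for every set of two digits in an even base, and so for the sums of distinct powers of $4$. It also holds for the integers whose decimal digits are all even.

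\begin{theo}\label{div}
Let $\theta=\one_\C$, where $D$ satisfies Condition $\T$. Let $\psi:[0,\infty)\to[1,\infty)$ be non-decreasing with $\psi(t)=o(\log t/\log\log t)$, and let $N_1<N_2<\cdots$ be positive integers. Then every invertible aperiodic dynamical system on a Lebesgue space carries a function $f\geq0$ such that
$$
\int f\,\psi(f)\,d\mu<\infty\qquad\hbox{and}\qquad\limsup_{i\to\infty}A_{N_i}f=+\infty\quad\hbox{almost everywhere.}
$$
\end{theo}

Thus the pointwise ergodic theorem holds in $L(\log L)^\alpha$ along all integer Cantor sets if and only if $\alpha\geq1$. The same threshold holds for each individual set satisfying Condition $\T$. For these sets convergence fails in $L^1$, even along a subsequence of the averages.

Two finer questions are not decided here. One is the factor $\log\log t$ between the two theorems. The other is what happens below $L\log L$ when Condition $\T$ fails, as it does in base $3$.

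Our starting point is the method of Durand and Schneider \cite{DS}. They factor the exponential sum of a $q$-multiplicative sequence into one polynomial per digit. A single factor may have maximal modulus, but consecutive factors are tied together by $x\mapsto qx$. Estimating them jointly gives a uniform power saving, which the Spectral Lemma transfers to dynamical systems.

A non-negative weight has no uniform saving. We use the same link between consecutive digits in another way: the change of phase in one factor is bounded by the loss of modulus in the following ones. Through the Spectral Lemma this becomes Condition $\Sc_2$ below.

A {\it Markov operator} $P$ is given by a pair $(\xi,\eta)$ of $X$-valued random variables, both of law $\mu$, through $Pg(\xi)=\EE[g(\eta)|\xi]$. Then $P^*g(\eta)=\EE[g(\xi)|\eta]$. Given Markov operators $P_0,P_1,\dots$ and a real $g\in L^2(\mu)$, we put $\E_j(g)=\la g-P_jg,g\ra$, and we write $\|\cdot\|$ for the norm of $L^2(\mu)$. We consider the conditions
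$$
\E_j(g)\leq K(\|g\|^2-\|P_jg\|^2),\qquad \E_j(g)\leq K(\|g\|^2-\|P_j^*g\|^2),\leqno{(\Sc_1)}
$$
$$
|\la g-P_jg,h\ra|^2\leq\Et_j(g)\,\Et_j(h),\qquad\hbox{where }\ \Et_j=\sum_{\ell\geq0}\kappa_\ell\,\E_{j+\ell}.\leqno{(\Sc_2)}
$$
They are required for all $j$ and all real $g,h\in L^2(\mu)$, with fixed $\kappa_\ell\geq0$ such that $\sum_\ell(\ell+1)^2\kappa_\ell\leq K$.

\begin{theo}\label{max}
Let $(P_j;j\in\NN)$ be commuting Markov operators satisfying Conditions $\Sc_1$ and $\Sc_2$. Put $M_n=P_0\cdots P_{n-1}$, with $M_0$ the identity, and $M^*f=\sup_nM_nf$. For all integrable $f\geq0$ and all $\lambda>0$,
$$
\int_{\{M^*f>\lambda\}}M^*f\,d\mu\leq C\int f\log\Big(e+\frac f\lambda\Big)d\mu ,
$$
where $C$ depends only on $K$.
\end{theo}

Rota's theorem \cite{Ro} gives such a bound for products of the form $T_0^*\cdots T_n^*T_n\cdots T_0$, which can be cut in the middle. Our products have no such symmetry. Instead we toss a coin for each factor to decide whether it acts on $f$ or on the test function. Following two evolving functions at once is familiar from Bellman function arguments \cite{DV}. The $L^2$ proof in \cite{BIK} separates even and odd digits, and it also exploits the relation between consecutive digits.

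The proof of Theorem \ref{div} follows the iterative scheme of Ornstein \cite{Or} and Tao \cite{Ta}, and the idea of leakage of Buczolich and Mauldin \cite{BM} (see also \cite{L2}). Condition $\T$ lets us carry this out in spite of the carries in base $q$.

Section 2 contains the proof of Theorem \ref{max} and an application to conditional expectations. In Section 3 we verify Conditions $\Sc_1$ and $\Sc_2$ for digital weights and deduce Theorem \ref{conv}. Theorem \ref{div} is proved in Section 4.

\section{A maximal inequality under Conditions $\Sc_1$ and $\Sc_2$}

In this section $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $K$. If $(\xi,\eta)$ is the pair defining $P_j$, then
\begin{equation}\label{dir}
\E_j(g)=\tfrac12\,\EE\big(g(\xi)-g(\eta)\big)^2\leq2\|g\|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{max}}

By homogeneity we take $\lambda=1$. By monotone convergence we may assume that $f$ is bounded and that the supremum runs over $0\leq j\leq n$. Split $\Omega=\{\max_{j\leq n}M_jf>1\}$ into disjoint sets $\Omega_0,\dots,\Omega_n$ so that on $\Omega_j$ the maximum is attained at $j$. Put $w_j=\one_{\Omega_j}$ and
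$$
I=\sum_{j\leq n}\la w_j,M_jf\ra,\qquad H=\int(1+f)\log(1+f)\,d\mu .
$$
We have $\mu(\Omega)\leq I$ and $\int f\leq H\leq2\int f\log(e+f)$. It is enough to prove $I\lesssim H$.

\medskip

{\bf The random splitting.} Independently for each $j$, let $(B_j,B_j')$ be $(P_j,{\rm Id})$ or $({\rm Id},P_j^*)$, each with probability $1/2$. We write $\EE'$ for the expectation over these choices. Define
$$
b_j=B_{j-1}\cdots B_0(1+f),\qquad \alpha_j=B'_{j-1}\cdots B'_0\,w_j,
$$
$$
a_j=B'_{j-1}\cdots B'_0\,(w_0+\cdots+w_j).
$$
These functions depend only on the choices with index less than $j$. They satisfy $b_j\geq1$, $0\leq\alpha_j\leq a_j\leq1$, $a_0=\alpha_0$ and $a_{j+1}=B_j'a_j+\alpha_{j+1}$.

As the $P_j$ commute, $\la B'_{j-1}\cdots B'_0w,b_j\ra=\la w,1+M_jf\ra$ for every $w$. Hence, whatever the choices,
\begin{equation}\label{mass}
\sum_{j\leq n}\la\alpha_j,b_j\ra=I+\mu(\Omega)\leq2I,\qquad\la a_j,b_j\ra\leq\mu(\Omega)+H .
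\end{equation}
We set $s_j=\sqrt{b_j}$ and $u_j=a_js_j$, and introduce the finite quantities
$$
V=\EE'\sum_{j<n}\E_j(u_j),\qquad
Z=\EE'\sum_{j<n}\Big(|\la a_j,b_j-P_jb_j\ra|+|\la a_j^2,b_j-P_jb_j\ra|\Big).
$$
We will bound $Z$ in terms of $V$ and $I$, and then $I$ and $V$ in terms of $Z$. In a computation with $j$ fixed we drop the index from $a,b,s,u,P$.

\medskip

{\bf Step 1: the decrease of entropy.} For $x,y>0$ one has $x\log(x/y)-x+y\geq(\sqrt x-\sqrt y)^2$. This gives the following known estimate (see \cite{Mi}):
\begin{align*}
\int b\log b-\int Pb\log Pb&=\EE\Big[b(\eta)\log\frac{b(\eta)}{Pb(\xi)}\Big]\\
&\geq\EE\big(s(\eta)-\sqrt{Pb(\xi)}\big)^2\geq\|s\|^2-\|Ps\|^2 .
\end{align*}
By Condition $\Sc_1$ the last term is at least $\E_j(s_j)/K$. Now $b_{j+1}$ is $P_jb_j$ with probability $1/2$ and $b_j$ otherwise, and $\int b_n\log b_n\geq0$. Summing over $j$ we obtain
\begin{equation}\label{ent}
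\EE'\sum_{j<n}\E_j(s_j)\leq2KH .
\end{equation}

{\bf Step 2: passing from $\E_j$ to $\Et_j$.} Let $z_0,\dots,z_n\in L^2(\mu)$. If $j+\ell<n$, then (\ref{dir}) gives
$$
\E_{j+\ell}(z_j)\leq2\,\E_{j+\ell}(z_{j+\ell})+4\ell\sum_{i=j}^{j+\ell-1}\|z_{i+1}-z_i\|^2 .
$$
For a given $\ell$, at most $\ell$ indices $j<n$ have $j+\ell\geq n$. For those we use $\E_{j+\ell}(z_j)\leq2\|z_j\|^2$. Consequently
\begin{equation}\label{shift}
\sum_{j<n}\Et_j(z_j)\lesssim\sum_{j<n}\Big(\E_j(z_j)+\|z_{j+1}-z_j\|^2\Big)+\max_j\|z_j\|^2 .
\end{equation}

We now bound the increments of $s_j$ and $u_j$. The conditional Minkowski inequality gives $\|\sqrt{Pb}-s\|^2\leq\EE(s(\eta)-s(\xi))^2$, so
$$
\|s_{j+1}-s_j\|^2\leq2\,\E_j(s_j).
$$
The function $u_{j+1}-u_j-\alpha_{j+1}s_{j+1}$ is either $a_j(s_{j+1}-s_j)$ or $(P_j^*a_j-a_j)s_j$. From the identity
$$
(a(\xi)-a(\eta))\,s(\eta)=u(\xi)-u(\eta)-a(\xi)\,(s(\xi)-s(\eta))
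$$
and Jensen's inequality we get $\|(P^*a-a)s\|^2\leq4\,\E_j(u)+4\,\E_j(s)$. Since $\alpha_{j+1}^2\leq\alpha_{j+1}$, in both cases
$$
\|u_{j+1}-u_j\|^2\lesssim\E_j(u_j)+\E_j(s_j)+\la\alpha_{j+1},b_{j+1}\ra .
$$
Finally $\|s_j-1\|^2\leq\int(b_j-1)\leq H$ and $\|u_j\|^2\leq\la a_j,b_j\ra\leq I+H$. We apply (\ref{shift}) to $z_j=s_j-1$ and to $z_j=u_j$. With (\ref{mass}) and (\ref{ent}) this yields
\begin{equation}\label{tilde}
\EE'\sum_{j<n}\Et_j(s_j)\lesssim H,\qquad\EE'\sum_{j<n}\Et_j(u_j)\lesssim V+I+H .
\end{equation}

{\bf Step 3: a bound for $Z$.} Let $h$ be a function with $0\leq h\leq1$. From $x^2-y^2=2x(x-y)-(x-y)^2$ we have
$$
\la h,b-Pb\ra=2\la hs,s-Ps\ra-\EE\big[h(\xi)(s(\xi)-s(\eta))^2\big].
$$
By Condition $\Sc_2$,
$$
|\la h,b-Pb\ra|\leq2\,\Et_j(s)^{1/2}\,\Et_j(hs)^{1/2}+2\,\E_j(s).
$$
We use this with $h=a$ and $h=a^2$. On the convex set $\{0\leq u\leq s,\ s>0\}$ the partial derivatives of $u^2/s$ are bounded by $2$. Hence (\ref{dir}) gives $\Et_j(a^2s)\lesssim\Et_j(u)+\Et_j(s)$. The Cauchy--Schwarz inequality, (\ref{ent}) and (\ref{tilde}) now show that
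\begin{equation}\label{Z}
Z\lesssim H+\sqrt{H(V+I+H)} .
\end{equation}

{\bf Step 4: a bound for $I$.} For either choice at index $j$,
$$
\la a_{j+1},b_{j+1}\ra=\la a_j,P_jb_j\ra+\la\alpha_{j+1},b_{j+1}\ra .
$$
Summing and using (\ref{mass}) we find $I+\mu(\Omega)=\la a_n,b_n\ra+\sum_{j<n}\la a_j,b_j-P_jb_j\ra$. Therefore
\begin{equation}\label{I}
I\leq H+Z .
\end{equation}

{\bf Step 5: a bound for $V$.} Put
$$
\Gamma_j=\la P^*(a^2)-(P^*a)^2,b\ra=\EE\big[s(\eta)^2(a(\xi)-P^*a(\eta))^2\big].
$$
The mean of $\la(B_j'a_j)^2,B_jb_j\ra$ over the two choices at index $j$ is $\la a_j^2,P_jb_j\ra-\frac12\Gamma_j$. Also $a_{j+1}^2\leq(B'_ja_j)^2+2\alpha_{j+1}$. Summing as in Step 4 gives
$$
0\leq\EE'\la a_n^2,b_n\ra\leq4I+Z-\frac12\,\EE'\sum_{j<n}\Gamma_j .
$$
Since $P^*u(\eta)$ is the best approximation in $L^2$ of $u(\xi)$ by a function of $\eta$,
$$
\|u\|^2-\|P^*u\|^2\leq\EE\big(a(\xi)s(\xi)-s(\eta)P^*a(\eta)\big)^2\leq4\,\E_j(s)+2\Gamma_j .
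$$
By Condition $\Sc_1$, (\ref{ent}) and (\ref{I}), it follows that $V\lesssim H+Z$.

\medskip

Inserting this and (\ref{I}) in (\ref{Z}) we get $Z\lesssim H+\sqrt{HZ}$. As $Z$ is finite, $Z\lesssim H$, and (\ref{I}) gives $I\lesssim H$. \fin

\subsection{The case of conditional expectations}

Almost everywhere convergence of the iterates of a product of conditional expectations was proved in $L^2$ in \cite{DD} and in $L^p$, $p>1$, in \cite{CCL}. For two factors Rota's theorem reaches $L\log L$. Theorem \ref{max} does so for any number of factors.

\begin{coro}
Let $P=E_d\cdots E_1$ be a product of conditional expectations on a Lebesgue space. For every $f\in L\log L$, $\sup_n|P^nf|$ is integrable and $P^nf$ converges almost everywhere.
\end{coro}
{\bf Proof.} Put $g_0=g$, $g_i=E_ig_{i-1}$ and
$$
\delta(g)=\|g\|^2-\|Pg\|^2=\sum_i\|g_{i-1}-g_i\|^2 .
$$
We have $\|h-E_ih\|^2\leq\|h-h_i\|^2\leq d\,\delta(h)$. Hence
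$$
|\la g-Pg,h\ra|=\Big|\sum_i\la g_{i-1}-g_i,h-E_ih\ra\Big|\leq d\,\delta(g)^{1/2}\delta(h)^{1/2}.
$$
Take $P_j=P$ for all $j$. The case $h=g$, applied to $P$ and to $P^*=E_1\cdots E_d$, gives Condition $\Sc_1$. Since $\delta(g)\leq2\la g-Pg,g\ra$, Condition $\Sc_2$ holds with $\kappa_0=2d$ and $\kappa_\ell=0$ for $\ell>0$. Theorem \ref{max} then gives the integrability.

If $f$ is bounded, $P^mf$ converges in $L^2$ to a $P$-invariant function $f_\infty$, by Halperin's theorem on products of orthogonal projections \cite{Ha}. Then
$$
\sup_{n\geq m}|P^nf-f_\infty|\leq M^*|P^mf-f_\infty|,
$$
which tends to $0$ in measure by Theorem \ref{max}. The general case follows by truncating $f$ and applying Theorem \ref{max} to the remainder. \fin

\section{Digital weights}

\subsection{Notation and the product formula}

We write $e(x)=\exp(2i\pi x)$, and $|x|_\TT$ for the distance from $x$ to $\ZZ$. Let $\theta$ be a digital weight and put $r_n=\sum_{d<q}\theta(dq^n)$. We define
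$$
Q_n(x)=\frac1{r_n}\sum_{d<q}\theta(dq^n)e(dx),\qquad P_nf=\frac1{r_n}\sum_{d<q}\theta(dq^n)\,f\circ T^{dq^n}.
$$
The $P_n$ are commuting Markov operators. By $q$-multiplicativity, $W(q^n)=r_0\cdots r_{n-1}$ and $A_{q^n}=P_0\cdots P_{n-1}=M_n$. For $f\geq0$ and $q^n\leq N<q^{n+1}$ it follows that
\begin{equation}\label{sand}
r_n^{-1}M_nf\leq A_Nf\leq r_nM_{n+1}f .
\end{equation}

We use the Spectral Lemma in the following form. The isometry $g\mapsto g\circ T$ extends to a unitary operator on a Hilbert space containing $L^2(\mu)$, and $P_n$ extends to its spectral multiplier $Q_n(q^nx)$. We denote by $\sigma_g$ the spectral measure of $g$ on the circle $\TT$. The extension of $P_n$ is normal and $P_n^*$ is the compression of its adjoint, so $\|P_n^*g\|\leq\|P_ng\|$.

\subsection{Verification of Conditions $\Sc_1$ and $\Sc_2$}

\begin{prop}\label{sector}
The operators $P_n$ satisfy Conditions $\Sc_1$ and $\Sc_2$. The constants depend only on $q$ and on the finite set of polynomials $\{Q_n\}$.
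\end{prop}
{\bf Proof.} The digits occurring in $Q_n$ are multiples of $\gamma$, hence
$$
|1-Q_n(x)|\leq C|\gamma x|_\TT,\qquad1-{\rm Re}\,Q_n(x)\leq C|\gamma x|_\TT^2 .
$$
The quantity $1-|Q_n(x)|^2$ is a combination with positive coefficients of the terms $\sin^2\pi(d-d')x$, over all pairs of these digits. The digit $0$ occurs, and $\gamma$ is an integer combination of the others. So for some $c>0$,
\begin{equation}\label{loss}
2(1-{\rm Re}\,Q_n(x))\geq1-|Q_n(x)|^2\geq c\,|\gamma x|_\TT^2 .
\end{equation}
Since $\E_n(g)=\int(1-{\rm Re}\,Q_n(q^nx))\,d\sigma_g$, Condition $\Sc_1$ follows.

Near $x=0$ the quantity $|1-Q_n(x)|$ is of first order, while the loss in (\ref{loss}) is of second order. Here we need the following digits. Let $y\notin\ZZ$, and let $\ell\geq0$ be the largest integer with $q^\ell|y|_\TT\leq1/2$. Then
\begin{equation}\label{expand}
|q^\ell y|_\TT=q^\ell|y|_\TT>\frac1{2q},
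\end{equation}
and so $|y|_\TT\leq2q\cdot q^{-\ell}|q^\ell y|_\TT^2$. Taking $y=\gamma q^nx$ and using (\ref{loss}) we get, for all $x$,
$$
|1-Q_n(q^nx)|\leq C'\sum_{\ell\geq0}q^{-\ell}\big(1-{\rm Re}\,Q_{n+\ell}(q^{n+\ell}x)\big).
$$
By the spectral theorem,
$$
|\la g-P_ng,h\ra|^2\leq\int|1-Q_n(q^nx)|\,d\sigma_g\ \int|1-Q_n(q^nx)|\,d\sigma_h .
$$
This proves Condition $\Sc_2$ with $\kappa_\ell=C'q^{-\ell}$. \fin

\subsection{Proof of Theorem \ref{conv}}

The $r_n$ are bounded, so the maximal inequality follows from (\ref{sand}), Proposition \ref{sector} and Theorem \ref{max}. For $f\in L\log L$ it shows that $A^*f\in L^1$, and that $A^*(f\one_{\{|f|>t\}})\to0$ in measure as $t\to\infty$. It remains to prove almost everywhere convergence when $f$ is real and bounded.

Fix $m$. The sequence $\theta^{(m)}(k)=\theta(kq^m)$ is a digital weight. Let $W^{(m)}$ be its partial sums and $A_k^{(m)}$ its averages for the map $T^{q^m}$. By Proposition \ref{sector} these satisfy the maximal inequality with a constant independent of $m$. For $kq^m\leq N<(k+1)q^m$, $q$-multiplicativity gives
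$$
A_Nf=A^{(m)}_k(M_mf)+O\Big(\frac{\theta^{(m)}(k)}{W^{(m)}(k)}\|f\|_\infty\Big).
$$
The number $\rho=\max_{n,d}\theta(dq^n)/r_n$ is less than $1$. For $q^n\leq k<q^{n+1}$ the ratio in the error term is at most $\rho^{n+1}\max_jr_j$, so it tends to $0$.

Let $h_m$ be the conditional expectation of $M_mf$ on the sets invariant under $T^{\gamma q^m}$. As $\theta^{(m)}$ is supported on the multiples of $\gamma$, we have $A_k^{(m)}h_m=h_m$. Thus
\begin{equation}\label{osc}
\limsup_NA_Nf-\liminf_NA_Nf\leq2\sup_kA_k^{(m)}|M_mf-h_m| .
\end{equation}
By the Spectral Lemma,
$$
\|M_mf-h_m\|^2=\int_{\{\gamma q^mx\notin\ZZ\}}\ \prod_{n<m}|Q_n(q^nx)|^2\,d\sigma_f(x).
$$
If $\gamma q^mx\in\ZZ$ for some $m$, then $x$ eventually leaves the domain of integration. Otherwise (\ref{expand}) shows that $|\gamma q^nx|_\TT>1/(2q)$ for infinitely many $n$, and the product tends to $0$ by (\ref{loss}).

So the uniformly bounded functions $M_mf-h_m$ tend to $0$ in $L^2$. By the maximal inequality, the right side of (\ref{osc}) tends to $0$ in measure. The left side does not depend on $m$, so it vanishes almost everywhere. \fin

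\section{Divergence under Condition $\T$}

Now $\theta=\one_\C$. By (\ref{sand}) it is enough to make $M_nf$ unbounded along the infinite set $\N=\{\lfloor\log_qN_i\rfloor;i\geq1\}$. The operators $M_n$ for $(D,T)$ are those for $(D/\gamma,T^\gamma)$, and $T^\gamma$ is aperiodic. We may therefore assume $\gcd(D)=1$.

We first work with periodic functions on $\ZZ$, and write $\la F\ra$ for the mean of $F$. Put $\C_n=\C\cap[0,q^n)$ and, for $m\leq n$,
$$
M_{m,n}F(x)=r^{m-n}\sum_{c\in\C_{n-m}}F(x+q^mc).
$$
Then $M_n=M_{0,n}=M_mM_{m,n}$. We call $F$ an {\it $m$-step function} if it is constant on each interval $[aq^m,(a+1)q^m)$, $a\in\ZZ$.

\subsection{A function whose average is an indicator}

By Condition $\T$ there is $E\subset\{0,\dots,q-1\}$, with $0\in E$, such that every residue modulo $q$ is uniquely a sum of an element of $E$ and an element of $D$. Every residue is then also uniquely a difference of such elements. So $\Delta=E-D\subset(-q,q)$ is a complete residue system, and it contains $E$ and $-D$.

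For $z\in\ZZ$ let $a(z)\in\Delta$ be congruent to $z$. Put $\tau(z)=(z-a(z))/q$ and $a_i(z)=a(\tau^iz)$. Then
$$
z\equiv\sum_{i<L}a_i(z)q^i\pmod{q^L},\qquad\tau^i(z+q^it)=\tau^i(z)+t .
$$
The digits $(a_i(z);i<L)$ identify $\ZZ/q^L\ZZ$ with $\Delta^L$. For $L\geq1$ we define two sets of period $q^L$:
$$
R_L=\{z;\ a_{L-1}(z)\in-D\},
$$
$$
Y_L=\{z;\ a_{L-1}(z)=0\hbox{ and }a_i(z)\in E\hbox{ for }i<L-1\}.
$$

\begin{lemme}\label{flat}
i) We have $Y_L\subset R_L$, $\la\one_{R_L}\ra=r/q$ and $M_L(r^L\one_{Y_L})=\one_{R_L}$.

ii) The set of $z$ with $\one_{R_L}(z)\neq\one_{R_L}(z+1)$ has density at most $\eta_L=(1-1/q)^{L-1}$.

iii) There are $\beta>0$ and $L_0$ such that $\la\one_{R_L}\,M_L\one_{R_L^c}\ra\geq\beta$ for all $L\geq L_0$.
\end{lemme}
{\bf Proof.} i) Subtracting digit by digit, we see that $(y,c)\mapsto y-c$ is a bijection from $Y_L\times\C_L$ onto $R_L$, modulo $q^L$. The assertions follow.

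ii) We claim that $\Delta$ contains two consecutive integers. Otherwise each difference $a(i+1)-a(i)$ is $1-q$ or $1+q$. Since $a(0)=0$ and $|a(i)|<q$, induction gives, for $0\leq i\leq q$, that $a(i)=i$ when $i$ is even and $a(i)=i-q$ when $i$ is odd. As $a(q)=0$, the base $q$ is odd. Then all the elements of $\Delta$ are even, which contradicts $\gcd(D)=1$.

We have $|\tau(z+1)-\tau(z)|\leq(2q-1)/q<2$. So $\tau$ sends consecutive integers to equal or consecutive integers. By the claim, it sends them to equal integers when the smaller one lies in a certain class modulo $q$.

Given $z$ modulo $q^i$, the difference $\tau^i(z+1)-\tau^i(z)$ is fixed and $\tau^i(z)$ is equidistributed modulo $q$. Hence at each step the two orbits merge with conditional density at least $1/q$. Finally, $\one_{R_L}(z)$ depends only on $\tau^{L-1}(z)$.

iii) Let $G_L=\{y\in\TT;\ \lfloor q^Ly\rfloor\in R_L\}$. We have $z\in R_{L+1}$ if and only if $\tau(z)\in R_L$, and $\tau(z)$ is $\lfloor z/q\rfloor$ or $\lfloor z/q\rfloor+1$. By ii), the symmetric difference of $G_L$ and $G_{L+1}$ has measure at most $\eta_L$. So $G_L$ converges in measure to a set $G$ of measure $r/q\in(0,1)$.

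The uniform measures on $q^{-L}\C_L$ converge weakly to the law $\nu$ of $\sum_{i\geq1}d_iq^{-i}$, where the $d_i$ are independent and uniform in $D$. The function $t\mapsto|G\setminus(G-t)|$ is continuous. Therefore
$$
\lim_{L\to\infty}\la\one_{R_L}\,M_L\one_{R_L^c}\ra=\int|G\setminus(G-t)|\,d\nu(t).
$$
The integrand vanishes only on the stabilizer of $G$. This is a proper closed subgroup of $\TT$, so it is finite. As $\nu$ has no atoms, the integral is positive. \fin

\subsection{The inductive construction}

For a finite non-empty set $J\subset\NN$ we write $M_JF=\max_{n\in J}M_nF$.

\begin{prop}\label{induc}
Fix $L\geq L_0$ and put $t_k=k\beta-2k^2\eta_L$. For all $k,m_0\in\NN$ and $\varepsilon>0$ there are a periodic $m_0$-step function $F$ and a finite non-empty set $J\subset\N\cap[m_0,\infty)$ such that
$$
0\leq F\leq r^{Lk},\qquad|\la F\ra-1|\leq\varepsilon,\qquad\big\la\min(k,M_JF)\big\ra\geq t_k-\varepsilon .
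$$
\end{prop}
{\bf Proof.} For $k=0$ take $F=1$. Assume the statement for $k$. Let $m_0$ and $\varepsilon\in(0,1)$ be given, and put $\delta=\varepsilon/8$.

We will combine an early function $F^-$, placed outside a set $R$, with a late function $F^+$, placed inside $R$. When the averages of $F^+$ become large, part of the mass of $F^-$ has already leaked into $R$ and adds to them.

\medskip

{\it The early function.} Take $F^-$ and $J^-$ for the parameters $(k,m_0,\delta/2)$. Restrict $F^-$ to $[0,pq^{m_0})$ and extend it periodically, where $p>q$ is prime. If $p$ is large, the new function has the required properties for $(k,m_0,\delta)$. We still call it $F^-$.

The sets $\C_n$ become equidistributed modulo $p$. Indeed, their non-trivial normalized Fourier coefficients are products of $n$ numbers $r^{-1}\sum_{d\in D}e(hd/p)$ with $p\nmid h$, and these finitely many numbers have modulus less than $1$. The mean of $F^-$ on each class modulo $q^{m_0}$ is $\la F^-\ra$. Hence, for each fixed $m\geq m_0$,
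\begin{equation}\label{mix}
M_{m,n}F^-\longrightarrow\la F^-\ra\quad\hbox{uniformly as }n\to\infty .
\end{equation}

{\it The set $R$.} Let $m\geq m_0+L$ and $z(x)=\lfloor x/q^{m-L}\rfloor$. We put
$$
R=\{x;\ z(x)\in R_L\},\qquad R'=\{x\in R;\ z(x)+1\in R_L\},
$$
$$
\varphi(x)=r^L\one_{Y_L}(z(x)),\qquad\Lambda=M_m\one_{R^c}.
$$
All four have period $q^m$, and $0\leq\Lambda\leq1$. By Lemma \ref{flat} i), $\varphi$ is supported in $R$, $\la\varphi\ra=r/q$, and $M_m\varphi=M_{m-L}\one_R$.

Adding an element of $\C_{m-L}$ to $x$ increases $z(x)$ by $0$ or $1$. By Lemma \ref{flat} ii), this gives $\la|M_{m-L}\one_R-\one_R|\ra\leq\eta_L$. Using also iii) we obtain
\begin{equation}\label{leak}
M_m\varphi=1\hbox{ on }R',\qquad\la\one_{R\setminus R'}\ra\leq\eta_L,\qquad\la\one_{R'}\Lambda\ra\geq\beta-2\eta_L .
\end{equation}

The set $R^c$ has density $1-r/q$ and is a union of intervals of length $q^{m-L}$, while $F^-$ and $J^-$ are already fixed. We fix $m$ so large that
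\begin{equation}\label{mean}
|\la F^-\one_{R^c}\ra-(1-r/q)|\leq2\delta,
\end{equation}
\begin{equation}\label{out}
\big\la\one_{R^c}\min\big(k,M_{J^-}(F^-\one_{R^c})\big)\big\ra\geq(1-r/q)\,t_k-2\delta .
\end{equation}

{\it The late function.} By (\ref{mix}) we can choose $m'>m$ such that $r^{Lk+m-m'}\leq\delta$ and $M_{m,n}F^-\geq1-2\delta$ for all $n\geq m'$. Take $F^+$ and $J^+$ for the parameters $(k,m',\delta)$, and define
$$
F=F^-\one_{R^c}+\varphi F^+,\qquad J=J^-\cup J^+ .
$$
This is a periodic $m_0$-step function. Its two terms have disjoint supports, so $0\leq F\leq r^{L(k+1)}$. Since $\la\varphi F^+\ra=\la\varphi\ra\la F^+\ra$, (\ref{mean}) gives $|\la F\ra-1|\leq3\delta$.

Let $n\in J^+$ and $v_n=M_{m,n}F^+$. We claim that
\begin{equation}\label{slow}
|v_n(x+t)-v_n(x)|\leq\delta\qquad\hbox{for all $x$ and all }0\leq t\leq q^m .
\end{equation}
Indeed, $F^+(x+q^mc+t)=F^+(x+q^mc)$ unless $x+q^mc\in[-q^m,0)$ modulo $q^{m'}$. This fixes $c$ modulo $q^{m'-m}$, so it happens for a proportion at most $r^{m-m'}$ of the $c\in\C_{n-m}$. This proves (\ref{slow}).

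As $\one_{R^c}$ and $\varphi$ have period $q^m$,
$$
M_nF=M_m\big(\one_{R^c}M_{m,n}F^-\big)+M_m(\varphi v_n).
$$
By (\ref{slow}) we have $M_nF^+=M_mv_n\leq v_n+\delta$. On $R'$, (\ref{leak}) and (\ref{slow}) therefore give
$$
M_nF\geq(1-2\delta)\Lambda+v_n-\delta\geq\Lambda+M_nF^+-4\delta .
$$
Put $S=\min(k,M_{J^+}F^+)$. Then $\min(k+1,M_JF)\geq S+\Lambda-4\delta$ on $R'$.

By (\ref{slow}), $S$ varies by at most $\delta$ on any interval of length $q^m$. Hence $\la S\one_R\ra\geq(r/q)t_k-2\delta$. With (\ref{leak}) we get
$$
\big\la\one_{R'}\min(k+1,M_JF)\big\ra\geq(r/q)\,t_k+\beta-(k+2)\eta_L-6\delta .
$$
Adding (\ref{out}), and using $F\geq F^-\one_{R^c}$, we conclude that
$$
\big\la\min(k+1,M_JF)\big\ra\geq t_k+\beta-(k+2)\eta_L-8\delta\geq t_{k+1}-\varepsilon .
$$
\fin

\subsection{Proof of Theorem \ref{div}}

Given $k\geq2$, let $L\geq L_0$ be the least integer with $\eta_L\leq\beta/(4k)$. Then $L=O(\log k)$ and $t_k\geq\beta k/2$. Proposition \ref{induc} gives a periodic function $F_k$ and a finite set $J_k\subset\N$ with
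$$
0\leq F_k\leq k^{Ck},\qquad\la F_k\ra\leq2,\qquad\big\la\min(k,M_{J_k}F_k)\big\ra\geq\beta k/4,
$$
where $C$ depends only on $q$ and $D$. In particular the set $\{M_{J_k}F_k\geq\beta k/8\}$ has density at least $\beta/8$.

We enlarge this set by random translations, as in \cite{St}. Let $i\geq1$ and choose $j$ with $(1-\beta/8)^j<2^{-i}$. Averaging over $j$ independent translations modulo the period, we find $j$ translates of the set whose union has density greater than $1-2^{-i}$. Let $H_i$ be the sum of the corresponding translates of $F_k$, multiplied by $8i/(\beta k)$. Then $M_{J_k}H_i\geq i$ outside a set of density less than $2^{-i}$.

For $k$ large we have $H_i\leq k^{Ck}$, and so
$$
\la H_i\,\psi(H_i)\ra\leq\frac{16\,ij}{\beta}\cdot\frac{\psi(k^{Ck})}k .
$$
The assumption on $\psi$ gives $\psi(k^{Ck})=o(k)$. We fix $k=k(i)$ so that the right side is at most $2^{-i}$.

Now let $(X,\mathcal B,\mu,T)$ be invertible and aperiodic. By Rokhlin's lemma there are disjoint sets $B,TB,\dots,T^{h-1}B$ whose union has measure greater than $1-2^{-i}$. We take for $h$ a multiple of the period of $H_i$ larger than $2^iq^{\max J_k}$. Define $f_i(T^tx)=H_i(t)$ for $x\in B$ and $0\leq t<h$, and $f_i=0$ elsewhere.

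For $n\in J_k$ and $t<h-q^{\max J_k}$ we have $M_nf_i(T^tx)=M_nH_i(t)$. Hence
$$
\int f_i\,\psi(f_i)\,d\mu\leq2^{-i},\qquad\mu\Big\{\sup_{n\in\N}M_nf_i<i\Big\}\leq3\cdot2^{-i}.
$$

Let $f=\sup_if_i$. Since $\psi\geq1$, the $f_i$ tend to $0$ almost everywhere, so the supremum is attained. Thus $\int f\psi(f)\,d\mu\leq\sum_i2^{-i}<\infty$. By the Borel--Cantelli lemma, $\sup_{n\in\N}M_nf=+\infty$ almost everywhere. Each $M_nf$ is finite almost everywhere, so (\ref{sand}) gives $\limsup_iA_{N_i}f=+\infty$ almost everywhere. \fin

\end{document}
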